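# Frobenius' theorem for arbitrary fixity, and the transitive groups of fixity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite transitive group in which every non-identity element fixes at most $k$ points. We show that a maximal semiregular normal subgroup $N$ has a $k$-bounded number of orbits, unless $G/N$ is almost simple and belongs to an explicit list. For soluble $G$ the bound is $k(2k-1)$, which is attained for infinitely many $k$. For every $k$ we determine the simple groups of fixity $k$, up to finitely many. For $k=3$ we give a necessary and sufficient description of all transitive groups.

## 1. Introduction

Permutation groups are finite and faithful. The *fixity* of such a group is the largest number of points fixed by a non-identity element. Throughout, $G$ is transitive on $\Omega$ and $H=G_\omega\ne1$. We say that $H$ acts *fixed-point-freely* on a group $N$ if $C_N(h)=1$ for all $1\ne h\in H$. In that case $(|H|,|N|)=1$, and $N$ is nilpotent by Thompson's theorem. We write $\mathrm{PSL}^+=\mathrm{PSL}$ and $\mathrm{PSL}^-=\mathrm{PSU}$, and similarly for $\mathrm{PGL}$ and $E_6$.

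### Previous results

Groups of fixity 1 have a regular normal subgroup, by Frobenius' theorem. Magaard and Waldecker [MW2, MW3] classified the simple groups of fixity 2 and 3 and proved general structure theorems. These were revised in [HW, HMW2], and soluble groups were studied further in [HMW1].

The current form of the main theorem of [MW3] is [HMW2, Theorem 1.4]. For $|H|$ even, it says that a group of fixity 3 has a normal 2-complement, or dihedral or semidihedral Sylow 2-subgroups, or a subgroup of index at most 2 with a strongly embedded subgroup. For $|H|$ odd, it asserts that one of the following holds:

- $G$ has a regular normal subgroup;
- $G$ has a normal subgroup of index 3 acting as a Frobenius group on its three orbits;
- $H$ is cyclic, and $G$ is almost simple modulo a semiregular normal subgroup.

The simple groups of fixity 4 were classified by Baumeister, Hähndel, Magaard, Salfeld and Waldecker. A general structure theorem for fixity 4 is proved in [BHMMW], whose Table 3 collects the simple groups.

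For arbitrary $k$, Saxl and Shalev [SS] treated nilpotent groups and *primitive* groups. A primitive group of fixity $k$ has a soluble subgroup of bounded index and derived length at most 4, or has socle $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$ in its natural action.

### New results

Theorems A and B treat all $k$, with no assumption on primitivity or on the parity of $|H|$.

**Theorem A.** *Let $G$ have fixity at most $k$. Let $N$ be maximal among the semiregular normal subgroups of $G$, and let $d$ be its number of orbits.*

1. *If $d>k(2k-1)$, then $G/N$ acts faithfully on the $N$-orbits with fixity at most $k$. It has a unique minimal normal subgroup, and this subgroup is non-abelian and not semiregular.*
2. *There is a function $f$ such that, if $d>f(k)$, then $G/N$ is almost simple and acts as in Theorem B(ii) or (iii).*

Part 1 does not use the classification of finite simple groups. Its bound is sharp whenever $k>1$ is a power of 2. Indeed, $\mathrm{AGL}_1(2k)$ on the cosets of a subgroup of order 2 has fixity $k$, degree $k(2k-1)$, and $N=1$.

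**Theorem B.** *For each $k$ there is a constant $c$ with the following property. Let $G$ be almost simple of fixity at most $k$, with socle $S$ of order greater than $c$, and put $H_0=H\cap S$. Then $S$ is of Lie type over $\mathbb F_q$, of rank at most $c$, and one of the following holds.*

- *(i) $H_0=1$ and $H$ is generated by a field automorphism of prime order $r$, where $q=q_0^r$ and $q_0\le c$.*
- *(ii) $S$ is $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ or ${}^2G_2(q)$, and $H_0=U{:}T_0$ has index $m$ in a Borel subgroup $U{:}T$. Here $T_0\neq1$, and $|T_0|$ is odd if $S={}^2G_2(q)$.*
- *(iii) $H_0\ne1$ has index $m$ in a cyclic subgroup $C$ from the table below.*

*In (ii) and (iii), either $|G:S|\le c$ or $H$ contains a field automorphism as in (i).*

*Conversely, for $q>3$ and any $H_0$ as in (ii) or (iii), the fixity of $S$ on the cosets of $H_0$ is exactly $2m$ or $em$, respectively.*

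In the table, $\epsilon=\pm1$ and $\Phi_n$ is the $n$-th cyclotomic polynomial.

| $S$ | order of $C$ | $e$ |
|---|---|---|
| $\mathrm{PSL}_2(q)$ | $(q\pm1)/(2,q-1)$ | $2$ |
| $\mathrm{PSL}^\epsilon_n(q)$, $n$ an odd prime | $\frac{q^n-\epsilon}{(q-\epsilon)(n,q-\epsilon)}$ | $n$ |
| $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $n=2^a\ge2$ | $(q^n+1)/(2,q-1)$ | $2n$ |
| $\mathrm P\Omega^-_{2n}(q)$, $n=2^a\ge4$ | $(q^n+1)/(2,q-1)$ | $n$ |
| $G_2(q)$ | $(q^2+\epsilon q+1)/(3,q-\epsilon)$ | $6(3,q-\epsilon)$ |
| ${}^3D_4(q)$ | $q^4-q^2+1$ | $4$ |
| $F_4(q)$ | $q^4-q^2+1$; $\ (q^4+1)/(2,q-1)$ | $12$; $\ 8(2,q-1)$ |
| $E_6^\epsilon(q)$ | $(q^6+\epsilon q^3+1)/(3,q-\epsilon)$ | $9$ |
| $E_8(q)$ | $\Phi_{15}(q)$; $\ \Phi_{24}(q)$; $\ \Phi_{30}(q)$ | $30$; $\ 24$; $\ 30$ |
| $E_8(q)$ | $\Phi_{20}(q)/(5,q^2+1)$ | $20(5,q^2+1)$ |
| $\mathrm{Sz}(q)$ | $q-1$; $\ q\pm\sqrt{2q}+1$ | $2$; $\ 4$ |
| ${}^2G_2(q)$ | $(q-1)/2$; $\ (q+1)/4$; $\ q\pm\sqrt{3q}+1$ | $4$; $\ 24$; $\ 6$ |
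| ${}^2F_4(q)$ | $(q^2-q+1)/3$; $\ q^2+q+1\pm\sqrt{2q}\,(q+1)$ | $18$; $\ 12$ |

For $k=2,3,4$ this recovers the known infinite families. Reading off the odd values of $e$ gives the following extension of [MW3, Theorem 1.1].

**Corollary.** *Let $k$ be an odd prime. With finitely many exceptions, the simple transitive groups of fixity $k$ are precisely the groups $\mathrm{PSL}_k^\epsilon(q)$ acting on the cosets of a cyclic subgroup of order $\frac{q^k-\epsilon}{(q-\epsilon)(k,q-\epsilon)}$.*

For $k=3$ we leave no unspecified exceptions.

**Theorem C.** *$G$ has fixity 3 if and only if one of the following holds.*

1. *$G$ has a regular normal subgroup $N$, and $\max_{1\ne h\in H}|C_N(h)|=3$.*
2. *$G=N\rtimes D$ with $N\neq1$. The group $H$ has index 3 in $D$, contains a non-trivial normal subgroup of $D$, and acts fixed-point-freely on $N$.*
3. *$H$ is cyclic and acts fixed-point-freely on a normal subgroup $N$, possibly trivial, and $(G/N,|H|)$ is one of*
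$$\Big(\mathrm{PSL}_3^\epsilon(q),\tfrac{q^2+\epsilon q+1}{(3,q-\epsilon)}\Big),\quad \big(\mathrm{PGL}_3^\epsilon(q),\,q^2+\epsilon q+1\big)\qquad\text{with }(q,\epsilon)\ne(2,-1),$$
$$(A_7,7),\ (A_8,7),\ (M_{22},7),\ (\mathrm{PSU}_4(3),7),\ (\mathrm{PSL}_4(3),13),\ (\mathrm{PSL}_4(5),31).$$
4. *$G=\mathrm{P\Gamma L}_2(2^r)$ on $2^r+1$ points, with $r$ prime.*
5. *$G$ is one of the following thirteen permutation groups.*

| degree | groups |
|---|---|
| 6 | $3^2{:}4$, $A_6$ |
| 7 | $\mathrm{PSL}_2(7)$ |
| 11 | $\mathrm{PSL}_2(11)$, $M_{11}$ |
| 15 | $A_5$, $S_5$, $A_6$, $A_7$; also $\mathrm{GL}_2(4)$ and $\Gamma\mathrm L_2(4)$ on non-zero vectors |
| 24 | $C_3\times\mathrm{PSL}_2(7)$, with $\mathrm{PSL}_2(7)$ transitive |
| 27 | $\mathrm{AGL}_2(3)$, with $H$ a Sylow 2-subgroup |

For $|H|$ even, this replaces the earlier information on 2-subgroups by the structure of $G$ itself. For $|H|$ odd, it also makes a correction. The group of degree 24 has $H\cong7{:}3$, and satisfies none of the conclusions of [MW3, Theorem 1.3] or [HMW2, Theorem 1.4].

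We do not compute $f(k)$ or $c$. As in the theory of Frobenius groups, the subgroups $N$ in Theorem C are specified by a condition on the action of $H$ and are not enumerated.

## 2. Proof of Theorem A

"Bounded" means bounded in terms of $k$. Parts (a) and (b) of the next lemma are standard, and a version of (e) for central subgroups is in [HW].

**Lemma 1.** *Let $G$ have fixity at most $k$. Parts (a)–(c) do not require transitivity.*

- *(a) If $1\ne X\le H$ and $L\le N_G(X)$, then $|L:L\cap H|\le k$. In particular, $L\le H$ if $L$ is quasisimple and $|L/Z(L)|>k!$.*
- *(b) If a prime $r>k$ divides $|H|$, then $H$ contains a Sylow $r$-subgroup of $G$.*
- *(c) If $U\le G$ and $|U|>k$, then at most $k^3$ points lie in $U$-orbits of length at most $k$.*
- *(d) If $M\trianglelefteq G$ has orbits of length $m$ and $M_\omega\neq1$, then $|\Omega|\le k(2m-1)$.*
- *(e) If $N\trianglelefteq G$ and $g\in G\setminus N$, then $g$ stabilises at most $k$ orbits of $N$.*

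*Proof.* (a) $L$ permutes the fixed points of $X$.

(b) Apply (a) with $X$ a Sylow $r$-subgroup of $H$ and $L$ a Sylow $r$-subgroup of $N_G(X)$.

(c) Choose distinct $u_0,\dots,u_k\in U$. Each point in question is fixed by some $u_iu_j^{-1}$ with $i<j$, and $k\binom{k+1}2\le k^3$.

(d) Put $s=|M_\omega|\ge2$. Counting fixed points of non-identity elements of $M$ gives $|\Omega|(s-1)\le k(ms-1)$. Also $(ms-1)/(s-1)\le2m-1$.

(e) Let $B$ be an $N$-orbit. The number of pairs $(\alpha,n)\in B\times N$ with $\alpha^{gn}=\alpha$ is $|N|$ if $B^g=B$, and $0$ otherwise. So the number of orbits stabilised by $g$ is the average number of fixed points of the elements of $gN$. None of these elements is the identity. ∎

*Proof of Theorem A, assuming Theorem B for part 2.* Suppose $d>k$. By (e), $\bar G=G/N$ acts faithfully on the $N$-orbits with fixity at most $k$. Its point stabiliser is $\bar H\cong H$. A semiregular normal subgroup of $\bar G$ lifts to one of $G$. So, by maximality, every non-trivial normal subgroup of $\bar G$ meets $\bar H$ non-trivially.

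Let $M$ be minimal normal in $\bar G$. The group $C_{\bar G}(M)$ centralises $M\cap\bar H$, so its orbits have length at most $k$. If it is non-trivial, then (d) gives $d\le k(2k-1)$. If it is trivial, then $M$ is non-abelian and is the unique minimal normal subgroup. This proves part 1.

For part 2, write $M=L_1\times\dots\times L_s$ with the $L_i$ non-abelian simple. By Theorem B it suffices to bound $d$ when $s\ge2$.

We first bound $|L_1|$, and may assume $|L_1|>k!$. If some $L_i$ meets $\bar H$ non-trivially, then (a) puts the other factors in $\bar H$, and then $L_i$ too. This contradicts faithfulness. Hence any $1\ne(x_1,\dots,x_s)\in M\cap\bar H$ satisfies $|C_{L_1}(x_1)|\le k$. By Hartley's theorem [Ha], a simple group with an element centraliser of order at most $k$ has bounded order.

Now put $U=L_1\cdots L_{\min(s,k)}$, which has bounded order. If $s\le k$, then $U=M$. Otherwise every $x\in M$ satisfies $|C_U(x)|\ge2^k>k$. In both cases $U$ meets every point stabiliser non-trivially, using (a) in the second. Hence $d\le k|U|$. ∎

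## 3. Proof of Theorem B

We may assume $k\geq2$. A quantity is *large* if it exceeds a suitable function of $k$. We take $|S|$ large, so by the classification $S$ is alternating or of Lie type.

We use the following consequence of Lemma 1(a). Let $L\le G$, and let $x\in L\cap H$ have order equal to the least prime divisor of $|L\cap H|$. Then $N_{L\cap H}(\langle x\rangle)$ centralises $x$, and so
$$|N_L(\langle x\rangle):C_L(x)|\le k.\tag{1}$$

### Step 1. Alternating groups

Let $S=A_n$ and $b=k+4$. Suppose that a non-identity element of $H$ fixes $b$ letters. By Lemma 1(a), $H$ contains the alternating group on those letters, and then the one on any disjoint $b$-set. Any two $b$-sets are disjoint from a common third, so $H\ge S$. This is impossible, so no such element exists.

Let $r$ be the least prime divisor of $|H|$. If $r\le k$, then an element of order $r$ in $H$ has at least $b$ cycles of length $r$. It centralises a copy of $A_b$ that permutes $b$ of these cycles and fixes all other letters. This copy lies in $H$, a contradiction.

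If $r>k$, then $H$ contains an $r$-cycle by Lemma 1(b), so $r>n-b$. But (1) gives $(r-1)/2\le k$, again a contradiction.

### Notation for Lie type

Write $S=O^{p'}(\hat S)$ with $\hat S=\mathbf G^F$. Here $\mathbf G$ is an adjoint simple algebraic group of rank $\ell$ in characteristic $p$, with Weyl group $W$, and $F$ is a Steinberg endomorphism. Put $\bar q=\sqrt q$ for Suzuki and Ree groups, and $\bar q=q$ otherwise. We use these standard facts [MT, GLS].

- $|\hat S:S|\le\ell+1$, and $|S|$ and $|\hat S|$ have the same prime divisors.
- An $F$-stable torus of dimension $j$ has at least $(\bar q-1)^j$ points fixed by $F$.
- If $x\in\hat S$ is semisimple and exactly $2\nu$ roots are trivial on $x$, then $|C_S(x)|_p\ge\bar q^{\,\nu}$. If $\nu=0$, then $x$ is called *regular*, and $C_{\mathbf G}(x)^\circ$ is the unique maximal torus containing $x$.
- If $S$ is classical, then a semisimple $x\in S$ is $S$-conjugate to $x^{q^2}$. Indeed, $F^2$ is the $q^2$-power map on a suitable maximal torus, and semisimple classes of the simply connected group do not split in its group of $F$-fixed points.

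### Step 2. The case where $p$ divides $|H_0|$

Call a Sylow $p$-subgroup $U$ of $S$ *good* if $U\cap H\ne1$. We claim that a good $U$ satisfies
$$|U:U\cap H|\le k^2.\tag{2}$$

Take $u\in U\cap H$ of order $p$. There is an elementary abelian $A\trianglelefteq U$ with $|C_A(u)|>k$. If $q>k$, take $A=\Omega_1(Z(U))$. Otherwise $p\le k$ and $S$ is classical of large rank. Then take $A=\Omega_1(Z(R))$, where $R$ is the unipotent radical of the stabiliser of a $U$-invariant maximal totally singular subspace (a 1-space in the linear case). This $A$ is large, and $|C_A(u)|\ge|A|^{1/p}$.

By Lemma 1(a), first $A\cap H\neq1$, and then $|A:A\cap H|\le k$. Choose $B\le A$ normal in $U$ with $k<|B|\le pk$, and take $1\ne y\in B\cap H$. Then $|U:C_U(y)|\le|[B,U]|\le k$. Lemma 1(a) now gives (2).

By (2) and Lemma 1(c), with $k^2$ in place of $k$, at most $k^6$ points $\alpha$ satisfy $U_\alpha\ne1$. Let $\gamma$ be the proportion of Sylow $p$-subgroups that are good. Double counting gives $\gamma|\omega^S|\le k^6$. Since $S$ is faithful on $\omega^S$, this orbit is large. Hence $\gamma<1/(2k^2)$.

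Suppose that the building of $S$ has rank at least 2. The Sylow $p$-subgroups of adjacent chambers share the unipotent radical of a proper parabolic subgroup, which is large. By (2), if one of them is good then so is the other. The building is connected, so $\gamma=1$, a contradiction.

So the rank is 1, $q$ is large, and a good $U$ acts regularly on the other Sylow $p$-subgroups. If a second one were good, then its $(U\cap H)$-conjugates would give $\gamma\ge1/(2k^2)$. Hence $U$ is the only good one, and $H_0\le N_S(U)=UT$. The group $UT$ permutes the points $\alpha$ with $U_\alpha\ne1$, so $|UT:H_0|\le k^6$.

If $S=\mathrm{PSU}_3(q)$, then $T$ has a subgroup of order $(q+1)/(3,q+1)$ centralising some $\mathrm{SL}_2(q)$. This subgroup meets $H_0$ non-trivially, so the soluble group $H_0$ contains $\mathrm{SL}_2(q)$, which is absurd.

In the other three families, $T$ is cyclic and each $x\in T$ of order greater than 2 has $C_U(x)=1$. The core of $H_0$ in $UT$ has bounded index, so it contains such an $x$. It therefore contains $[U,x]=U$. Thus $H_0=UT_0$ with $T_0\ne1$. An involution of ${}^2G_2(q)$ centralises $\mathrm{PSL}_2(q)$, so in that case $|T_0|$ is odd. This is (ii).

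Conversely, let $H_0$ be as in (ii). Its non-identity elements fix at most two cosets of $UT$, hence at most $2m$ cosets of $H_0$. The group $T_0$ fixes the $N_S(T)$-orbit of $\omega$, which has length $2m$.

### Step 3. Reduction to a torus

In Steps 3 and 4, assume $p\nmid|H_0|$. Then Lemma 1(a) gives
$$|C_S(x)|_p\le k\qquad\text{for all }1\ne x\in H.\tag{3}$$
Assume also that the $p'$-group $H_1=H\cap\hat S$ is non-trivial.

*The rank $\ell$ is bounded.* Otherwise $S$ is classical, with natural module of large dimension $n$. Let $r$ be the least prime divisor of $|H_1|$.

If $r\le k$, then an element of order $r$ in $H_1$ lifts to a matrix with scalar $r$-th power. Over $\overline{\mathbb F}_p$ it has an eigenspace of dimension at least $n/k$.

If $r>k$, then $H_0$ contains a Sylow $r$-subgroup of $S$. By (1) and the conjugacy of $x$ with $x^{q^2}$, the prime $r$ divides $q^{2j}-1$ for some $j\le k$. So a naturally embedded $\mathrm{SL}_{2k+1}(q)$ contains an element of order $r$. Its fixed space has codimension at most $4k+2$, and a conjugate of its image lies in $H_0$.

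In both cases a non-identity element of $H_1$ has a large eigenspace. Many roots are then trivial on it, contrary to (3).

So $\ell$ is bounded and $q$ is large. By (3), every $1\neq x\in H_1$ is regular. Let $\mathbf T_x$ be the maximal torus containing $x$, and put $A_x=\mathbf T_x\cap H_1$. These subgroups partition $H_1$. By Lemma 1(a), $|\mathbf T_x^F:A_x|\le k(\ell+1)$, so $A_x$ is large. Also $|N_{H_1}(A_x):A_x|$ divides $|W|$.

We now count as in the classical determination of the finite subgroups of $\mathrm{PGL}_2$. Let $A_1,\dots,A_s$ represent the $H_1$-classes of these subgroups, and put $w_i=|N_{H_1}(A_i):A_i|$. Then
$$1-\frac1{|H_1|}=\sum_{i=1}^s\frac1{w_i}\Big(1-\frac1{|A_i|}\Big).$$
It follows that $s\le2|W|$ and
$$\sum_i\frac1{w_i}-1=\sum_i\frac1{|N_{H_1}(A_i)|}-\frac1{|H_1|}.$$
The left side is an integer multiple of $1/|W|$. The right side has absolute value less than $1/|W|$, since the $A_i$ are large. So both sides vanish. The right side gives $s=1$ and $A_1\trianglelefteq H_1$, and the left side then gives $w_1=1$.

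Thus $H_1$ lies in an $F$-stable maximal torus $\mathbf T$, and $H_0$ has bounded index in $\mathbf T^F$. In particular $H_0\neq1$. Every root is injective on $H_0$, so $H_0$ is cyclic.

### Step 4. Identifying the torus

First exclude the Suzuki and Ree groups. Then $F$ acts on the rational character space $V$ of $\mathbf T$ as $q\varphi$, where $\varphi$ is an automorphism of the root system.

*The $\varphi$-orbit of every root spans $V$.* Otherwise the common kernel of the roots in some orbit contains an $F$-stable torus of positive dimension. Its group of $F$-fixed points is large, so meets $H_0$ non-trivially. This contradicts regularity.

*The characteristic polynomial of $\varphi$ is some $\Phi_n$.* We use an idea from Springer's theory of regular elements [Sp]. Let $v$ be a complex eigenvector of $\varphi$ whose eigenvalue has order $j$. If $v$ were orthogonal to a root, it would be orthogonal to the whole orbit of that root, and hence zero. So the real fixed space of $\varphi^j$ lies in no root hyperplane. Therefore $\varphi^j$ stabilises a Weyl chamber and fixes its highest root. It then fixes the $\varphi$-orbit of that root pointwise, so $\varphi^j=1$. Thus all eigenvalues have the same order $n$. They are distinct, because $V$ is a cyclic module. This proves the claim.

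The possibilities are now as follows.

- In type $A_1$, both tori occur.
- In type $A_\ell$ with $\ell\ge2$, one of $\pm\varphi$ is a permutation of $\ell+1$ coordinates. It must be a full cycle of prime length.
- In types $B_\ell,C_\ell,D_\ell$ without triality, $\varphi$ is a signed permutation. It must be a single negative cycle, with $\ell$ a power of 2. In type $D_\ell$ this forces the twisted group.
- For $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ and $E_8$, the condition $\deg\Phi_n=\ell$ leaves the element orders $n\in\{3,6\}$, $\{12\}$, $\{8,12\}$, $\{9\}$, $\{18\}$ and $\{15,20,24,30\}$, respectively. Type $E_7$ is impossible.

By [Sp], each case gives one class of tori. In the classical cases, $|C_W(\varphi)|$ is the entry $e$ of the table. In the exceptional cases it is $6,6;\ 4;\ 8,12;\ 9;\ 9;\ 30,20,24,30$, in the order just listed. Moreover
$$|\mathbf T\cap S|=\Phi_n(q)/|\hat S:S|,\qquad |N_S(\mathbf T):\mathbf T\cap S|=|C_W(\varphi)|.$$

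Let $x\in\mathbf T^F$ have prime order $r$. If $x$ is not regular, then the roots trivial on $x$ form a non-empty $\varphi$-stable closed subsystem. This subsystem has full rank, and $r$ divides the index of its lattice in the root lattice. So $r$ is a bad prime. (There are none in type $A$. They are $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6$; and $2,3,5$ in type $E_8$.)

Conversely, a regular element has order at least the Coxeter number $h$. This is because the open fundamental alcove contains $1/j$ times a coweight only when $j\ge h$. Every bad prime is less than $h$.

Let $C$ be the Hall subgroup of $\mathbf T\cap S$ for the primes that are not bad. We have shown that $H_0\le C$ and that all non-identity elements of $C$ are regular. In particular $C$ is cyclic. The table records $|C|$ and $e=|N_S(\mathbf T):C|$.

For the Suzuki and Ree groups we use the known maximal tori and semisimple centralisers ([GLS, §6.5], [Sh]).

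- In $\mathrm{Sz}(q)$ the tori have orders $q-1$ and $q\pm\sqrt{2q}+1$, with normaliser indices $2$ and $4$. All their non-identity elements are regular.
- In ${}^2G_2(q)$ they have orders $q-1$, $q+1$ and $q\pm\sqrt{3q}+1$, with indices $2$, $6$ and $6$. Among non-identity elements, exactly the involutions fail to be regular.
- In ${}^2F_4(q)$ there are eleven classes. Four have the form $C_a\times C_a$, so have no cyclic subgroup of bounded index. Four have orders $q^2\pm1$ and $(q-1)(q\pm\sqrt{2q}+1)$, and contain a large subgroup centralising $\mathrm{SL}_2(q)$ or $\mathrm{Sz}(q)$. These eight are excluded. The other three have orders $q^2-q+1$ and $q^2+q+1\pm\sqrt{2q}(q+1)$, with indices $6$ and $12$. Among their non-identity elements, exactly those of order 3 fail to be regular.

This gives (iii).

Conversely, let $1\ne x\in H_0\le C$ and $g\in S$. Since $x$ is regular and $H_0$ is characteristic in $\mathbf T\cap S$, we have $x^g\in H_0$ if and only if $g\in N_S(\mathbf T)$. So $x$ fixes exactly $|N_S(\mathbf T):H_0|=em$ cosets.

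### Step 5. Outer automorphisms

Let $y\in H\setminus\hat S$ have prime order $r$. It is a field, graph-field or graph automorphism. For a field automorphism, $C_S(y)$ contains a group of the same type over $\mathbb F_{q_0}$, where $q=q_0^r$. For the other two kinds, $|C_S(y)|_p$ tends to infinity with $|S|$. See [GLS, §§4.5, 4.7, 4.9].

If $p\nmid|H_0|$, then (3) shows that $y$ is a field automorphism and that $q_0$ and $\ell$ are bounded. In case (ii), $y$ can only be a field automorphism. Some Sylow $p$-subgroup of $C_S(y)$ then meets $U$, and hence $H$, trivially, so $q_0\le k$. In every case $r$ is large.

Suppose $H_0=1$. By Step 3, $H\cap\hat S=1$. So all prime divisors of $|H|$ are large. If $r$ is one of them, then $|\mathrm{Out}(S)|$ is a bounded multiple of $r$. Hence $|H|=r$, which is (i).

Finally, suppose that (ii) or (iii) holds and $|G:S|$ is large. It suffices to find an element of prime order in $H\setminus\hat S$. Let $\Gamma\le\mathrm{Aut}(S)$ be the cyclic group induced by the standard $p$-power Frobenius map. Then $\Gamma\cap\hat S=1$ and $|\mathrm{Aut}(S):S\Gamma|$ is bounded. So $\Gamma\cap G$ has a large Sylow subgroup $R$, say for the prime $r$.

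In case (ii), a conjugate of $R$ normalises $U$, so it meets $H$ non-trivially by Lemma 1(a).

In case (iii), suppose first that $r$ divides $|H_0|$. Then $S$ has one class of subgroups of order $r$. Indeed, either $S=\mathrm{PSL}_2(q)$, or $(|C|,e)=1$ and so $C$ is a cyclic Hall subgroup. Hence the subgroup of order $r$ in $H_0$ is normal in a Sylow $r$-subgroup of $G$. Again a conjugate of $R$ meets $H$ non-trivially.

If $r\nmid|H_0|$, then we use $|G:SH|<2k$, which follows from Lemma 1(d). Some $\rho\in R$ of order $r$ lies in $SH$. An $r$-element of $H\cap S\rho$ has order $r$ and lies outside $\hat S$. ∎

## 4. Proof of Theorem C

### 4.1. Two lemmas

Let $G$ have fixity at most 3, and let $N$ be a semiregular normal subgroup. Call the $N$-orbits *blocks*. The fixed points of $h\in H$ in the block $\omega^N$ form the set $\omega^{C_N(h)}$. So $|C_N(h)|\le3$ for $h\ne1$. Centraliser orders do not increase in quotients, so the same bound holds on every $h$-invariant section of $N$. A *second block* means a block other than $\omega^N$.

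**Lemma 2.**

- *(a) If $A\le H$ has order prime to $|N|$, then $A$ fixes exactly $|C_N(A)|$ points in each block that it stabilises. So if $A\neq1$ stabilises a second block, then $C_N(A)=1$.*
- *(b) Let a prime $r$ divide $|N|$, and let $1\ne Q\le H$ be an $r$-group. Then $Z=C_N(Q)$ has order $r\le3$, and every non-identity element of $Q$ has fixed set $\omega^Z$. Moreover $|N|\equiv r\pmod{|Q|}$, and $|Q|=r$ if $Q$ stabilises a second block.*
- *(c) Let $3$ divide $|N|$. If $K\le H$ stabilises a second block and has a normal subgroup $A$ of order 3, then $K\cong C_3$ or $S_3$.*

*Proof.* (a) By the Schur–Zassenhaus theorem, $A$ fixes a point in each block that it stabilises. The group $C_N(A)$ acts regularly on the fixed points in that block.

(b) We have $|Z|\equiv|N|\equiv0\pmod r$, so $|Z|=r\le3$. The group $Z$ acts semiregularly on the fixed set of each $1\neq h\in Q$, so that set is $\omega^Z$. Thus $Q$ is semiregular on the remaining points. This gives the congruence, and shows that $|Q|$ divides the size $|N|$ of any second block that $Q$ stabilises.

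(c) By (b), $|K|_3=3$. Suppose that $y\in C_K(A)$ has prime order $s\ne3$. If $s$ divides $|N|$, then $C_N(y)$ has order 2 and is centralised by $A$, contrary to $|C_N(A)|=3$. Otherwise $y$ has a unique fixed point in the second block. Then $A$ fixes this point, contrary to (b). So $C_K(A)=A$. ∎

**Lemma 3.** *Suppose that $3$ divides $|N|$, that $x\in H$ has order 3, and that $N_H(\langle x\rangle)=\langle x\rangle$. Then $x\notin G'G^3$.*

*Proof.* By Lemma 2(b), $N_G(\langle x\rangle)=C_N(x)\times\langle x\rangle\cong C_3^2$. In particular, $x$ is not conjugate to $x^{-1}$.

Let $P$ be a Sylow 3-subgroup containing this normaliser. Every $y\in x^G\cap P$ has $|C_P(y)|=9$. Since $y^P\subseteq yP'$ and $P$ is not cyclic, we get $P/P'\cong\mathbb F_3^2$ and $y^P=yP'$. So $x^G\cap P$ is the preimage of a set $X$ of non-zero vectors, no two of which are opposite.

For each $v\in X$, exactly $9|P'|/|P|=1$ coset $Pg$ satisfies $gxg^{-1}\in v$. These are the cosets fixed by $x$. Hence $|X|\equiv|G:P|\not\equiv0\pmod3$, and the transfer $G\to P/P'$ maps $x$ to $\sum_{v\in X}v$.

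If $|X|\le2$, this sum is non-zero. If $|X|=4$, then $X=\{a,b,\pm(a+b),\pm(a-b)\}$ for some choice of signs, and the sum is non-zero modulo $\langle a+b\rangle$. ∎

### 4.2. The listed groups have fixity 3

Case 1 is clear, and case 2 follows from Lemma 2(a). The almost simple groups in cases 3–5 are known examples [MW3, HMW2]. The rest of case 3 then follows from Lemma 2(a).

The group $3^2{:}4$ lies in $A_6$ and contains a 3-cycle. A non-identity element of $\Gamma\mathrm L_2(4)$ fixes at most three non-zero vectors, and a transvection fixes three.

In $\mathrm{AGL}_2(3)$, the subgroup $Q_8\le H$ acts fixed-point-freely on $N=3^2$ and stabilises all three blocks. The other elements of $H$ stabilise only one block.

Finally, $C_3\times\mathrm{PSL}_2(7)$ is the group of matrices in $\mathrm{GL}_2(7)$ with square determinant, modulo $\pm1$. It acts on the 24 pairs $\{\pm v\}$ with $v\ne0$. Since $-1$ is not a square modulo 7, no such matrix has both eigenvalues $1$ and $-1$. So each non-identity element fixes 0 or 3 pairs.

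From now on, let $G$ have fixity 3, and let $N$ be a maximal semiregular normal subgroup, with $d$ blocks. If $d=1$, then case 1 holds.

### 4.3. Two or three blocks

Here $N\ne1$. Let $K$ be the kernel of $H$ on the blocks. Transitive groups of degree 2 or 3 have a regular normal subgroup, so $K\ne1$ by maximality of $N$.

The group $K$ contains no four-group. For $|N|$ even this follows from Lemma 2(b). For $|N|$ odd, Lemma 2(a) would force all three involutions to invert $N$. Non-abelian simple groups contain four-groups, so a minimal characteristic subgroup $A$ of $K$ is an $r$-group for some prime $r$. Note that $NA\trianglelefteq G$.

**Suppose that $r$ divides $|N|$.** If $r=2$, then $H$ centralises $C_N(A)\cong C_2$. Every element then has an even number of fixed points, a contradiction. So $r=3$, and $K\cong C_3$ or $S_3$ by Lemma 2.

If $K\cong S_3$, then $NK/N$ is a direct factor of $G/N$, because $S_3$ is complete. The other factor acts faithfully and transitively on the blocks. Its regular normal subgroup contradicts the maximality of $N$.

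If $K\cong C_3$, let $G_0$ be the preimage of the regular normal subgroup of the group induced on the blocks. Then $|G:G_0|\le2$, and $G_0$ is transitive with point stabiliser $K$. By Lemma 3, $K$ embeds in $G_0/G_0'G_0^3$. Its image is invariant under $G=G_0H$, so it has an invariant complement by Maschke's theorem. The preimage of that complement is a regular normal subgroup, and case 1 holds.

**Suppose that $r$ does not divide $|N|$.** Then $A$ fixes exactly one point in each block. By the Frattini argument, $G=N\rtimes D$ with $D=N_G(A)\ge H$. The group $K$ fixes these $d$ points, so it acts fixed-point-freely on $N$. If $d=2$, then $H=K$ and the fixity is 2. So $d=3$.

If $H$ acts fixed-point-freely on $N$, then case 2 holds. Otherwise $D/K\cong S_3$, and some involution $t\in H\setminus K$ has $C_N(t)\ne1$.

Every non-trivial normal subgroup of $D$ meets $K$ non-trivially. Otherwise $D$ would have a normal subgroup of order 3 that is regular on the blocks, contrary to maximality. Hence $D$ acts faithfully on every chief factor of $G$ inside the nilpotent group $N$.

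Let $V$ be any such factor with $C_V(t)\ne0$; at least one exists. If $V$ is a 2-group, then $|V|\le|C_V(t)|^2=4$, which is impossible as $|D|\ge12$. So $V$ is a 3-group, and $t$ acts as $-1$ on a hyperplane.

Suppose $\dim V\ge3$. Then the product of any two $D$-conjugates of $t$ fixes a non-zero vector. So distinct conjugates are distinct modulo $K$. Thus $t$ has exactly three conjugates, and they generate a normal subgroup $S_3$ meeting $K$ trivially, a contradiction.

Hence $D\le\mathrm{GL}_2(3)$. It has a quotient $S_3$, and it has no normal subgroup of order 3 because $3\nmid|K|$. So $D=\mathrm{GL}_2(3)$. The non-central involution $t$ now has non-zero fixed vectors on every chief factor in $N$, so each factor has order 9. Since $|C_N(t)|\le3$, coprime action shows that there is only one factor. So $G=\mathrm{AGL}_2(3)$, of degree 27.

### 4.4. More than three blocks: reduction

Let $d>3$. As in Section 2, $\bar G=G/N$ acts faithfully on the blocks with fixity at most 3. Each of its non-trivial normal subgroups meets $\bar H\cong H$ non-trivially.

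**Suppose that some minimal normal subgroup has non-trivial centraliser.** That centraliser has orbits of length at most 3, so it is soluble. Hence $\bar G$ has an abelian minimal normal subgroup $M$ with orbits of length $m\in\{2,3\}$.

The group $M$ is faithful on the union of any two orbits, so $|M|=m^2$. Distinct orbits have distinct kernels of order $m$, and these kernels form a conjugacy class. No subgroup of order $m$ is normal. So there are three orbits if $m=2$, and two or four if $m=3$.

If $m=2$, then $\bar G\le S_2\wr S_3$. So $H$ is a 2-group and $|\Omega|$ is even, contrary to fixity 3.

If $m=3$ and there are four orbits, then $\bar G$ induces a subgroup of $\mathrm{GL}_2(3)$ of order divisible by 4. Such a subgroup contains $-1$. A 2-element inducing $-1$ fixes a point in each of the four orbits, which is impossible.

So $m=3$ and $d=6$. Now $\bar G/M$ is an irreducible subgroup of $D_8$, and $\bar G$ contains no transposition. Thus $\bar G=3^2{:}4$ and $H\cong S_3$.

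We claim that $N=1$. An involution $t\in H$ inverts at least a third of the elements of $N$. By Potter's theorem [Po], a group with an automorphism inverting more than $4/15$ of its elements is soluble. So if $N\neq1$, Lemma 1(e) lets us pass to a quotient in which $N$ is a non-trivial elementary abelian group and the fixity is at most 3.

Let $x\in H$ have order 3. Every element of $H$ stabilises a second block. If $|N|$ is odd, then the involutions of $H$ invert $N$. So $x$ centralises $N$, and $|N|=3$. But $t$ is a square in $\bar G$, so it centralises $N$, a contradiction. If $|N|$ is even, then $|N|\le|C_N(t)|^2=4$ and $C_N(x)=1$. But $\bar G$ has no quotient $C_3$ or $S_3$. Hence $N=1$ and $G=3^2{:}4$.

**Otherwise** $\bar G$ has a unique minimal normal subgroup $M=L_1\times\dots\times L_s$, with the $L_i$ non-abelian simple.

Suppose $s\ge2$. The $L_i$ have no proper subgroups of index at most 3. As in Section 2, it follows that $L_i\cap\bar H=1$, and that $|C_{L_i}(x_i)|\le3$ for every $1\ne x=(x_i)\in M\cap\bar H$. So $\langle x_i\rangle$ is a self-centralising Sylow subgroup of $L_i$. By Burnside's transfer theorem, $x_i$ has order 3 and is inverted in $L_i$.

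Thus $M\cap\bar H$ has exponent 3. But $N_M(\langle x\rangle)$ has even order, and its subgroup $\langle x_1\rangle$ is transitive on the three fixed points of $x$. So $|M\cap\bar H|$ is even, a contradiction.

Hence $\bar G$ is almost simple. Let $S$ be its socle, and identify $H_0=\bar H\cap S\ne1$ with a subgroup of $H$. We use the classification of simple groups of fixity 2 and 3 ([MW2, MW3], confirmed in [HW, HMW2]). It gives the following possibilities.

- **(I)** $(S,|H_0|)$ is one of the pairs in case 3 with $S$ simple. The group $H_0$ is cyclic of order prime to 6 and fixes three points.
- **(II)** The fixity is 2, and $H_0$ is cyclic and fixes two points. Here $(S,|H_0|)$ is $(\mathrm{PSL}_2(q),(q\pm1)/(2,q-1))$, $(\mathrm{Sz}(q),q-1)$ or $(\mathrm{PSL}_3(4),5)$.
- **(III)** The fixity is 2, and $H_0$ is a Borel subgroup of $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$.
- **(IV)** $(S,H_0)$ is $(A_5,S_3)$ or $(\mathrm{PSL}_2(7),A_4)$, of fixity 2, or is one of the following, of fixity 3:
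$$(A_5,2^2),\ (A_6,A_5),\ (A_6,S_4),\ (\mathrm{PSL}_2(7),S_4),\ (A_7,\mathrm{PSL}_2(7)),\ (\mathrm{PSL}_2(11),A_5),\ (M_{11},M_{10}).$$

In (I)–(III), the class of $H_0$ is invariant under $\mathrm{Aut}(S)$. In (IV), $S$ has one class of involutions, and they fix at least two points. So in every case some non-identity element fixes at least two points in each $S$-orbit. Therefore $S$ is transitive on the blocks, and $\bar G=S\bar H$.

### 4.5. Almost simple groups of fixity 3

Suppose that $\bar G\ne S$ and that $\bar G$ has fixity 3. The resulting groups appear in [MW3, HMW2], but we include a short derivation. Facts about small groups are from [At].

**Suppose that $S$ has fixity 2.** Take $x\in\bar H\setminus S$ of prime order $r$ with three fixed points. If $r=2$, then the degree is odd, which forces (III) with $q$ even. If $r$ is odd, then (IV) is impossible. So is $\mathrm{PSL}_3(4)$, by Lemma 1(a), because there $|C_S(x)|\in\{21,60\}$.

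Hence $x$ is a field automorphism of $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$, with $q=q_0^r$. In (III) it fixes $q_0+1$ or $q_0^2+1$ points, so $\bar G=\mathrm{P\Gamma L}_2(2^r)$.

In (II), a Sylow subgroup of $C_S(x)$ for the defining characteristic acts semiregularly on the three fixed points. So $q_0=3$ and $C_S(x)\cong A_4$. Its four-group then lies in the cyclic group $H_0$, which is absurd. **So in (II), $\bar G$ always has fixity 2.**

**Suppose that $S$ has fixity 3 and is in (IV).** The class of $H_0$ is $\bar G$-invariant, which leaves only $\bar G=S_5$ or $S_6$. The first is listed in case 5. The second has an involution fixing 4 of the 6 points, or 7 of the 15 points.

**Suppose that (I) holds.** For each prime $r$ dividing $|\bar G:S|$, there is $x\in\bar H\setminus S$ of order $r$. This is clear if $r\nmid|H_0|$. Otherwise $r\ge5$, and Lemma 1(b) supplies a field automorphism. By Lemma 1(a), the order of $C_S(x)$ is divisible by neither 4 nor 6, for any such $x$.

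For the six individual groups, $\mathrm{Out}(S)$ is a 2-group, so $x$ is an involution. Its centraliser in a Sylow 2-subgroup of $S\langle x\rangle$ has order 4, so that Sylow subgroup is dihedral or semidihedral. But $S\langle x\rangle$ has 2-rank at least 3 in all six cases.

So $S=\mathrm{PSL}_3^\epsilon(q)$. Field, graph and graph-field automorphisms have centraliser in $S$ of order divisible by 6, and so do homologies. The only other outer automorphisms of prime order are the elements of order 3 in Singer subgroups of $\mathrm{PGL}_3^\epsilon(q)$, where $3\mid q-\epsilon$. So $x$ is one of these. By Lemma 1(a), its Singer subgroup is $H_0\langle x\rangle$.

Thus $\bar H/H_0$ is a 3-subgroup of $\mathrm{Out}(S)$ whose only subgroup of order 3 is the diagonal one. That subgroup is a direct factor of an abelian Sylow 3-subgroup of $\mathrm{Out}(S)$. Hence $|\bar H:H_0|=3$. So $\bar G=\mathrm{PGL}_3^\epsilon(q)$, and $\bar H$ is a Singer subgroup, which fixes three points.

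This proves the theorem when $N=1$.

### 4.6. Almost simple quotient with $N\neq1$

**Type (I).** By §4.5, $H$ is cyclic and stabilises three blocks. It has odd order greater than 3, so Lemma 2(b) and (c) give $(|H|,|N|)=1$. By Lemma 2(a), case 3 holds.

**Type (II).** The group $H$ stabilises both blocks fixed by $H_0$, and $\bar G$ has fixity 2. Take $x\in H$ of prime order with three fixed points. By Lemma 2(a) and (b), $x$ has order 3 and $3$ divides $|N|$.

If $3\nmid|H_0|$, then $x$ induces an outer automorphism of $S$, and the $3'$-group $C_{H_0}(x)$ has index at most 2 in $C_S(x)$. This is impossible: either $3$ divides $|C_S(x)|$, or $C_S(x)=\mathrm{Sz}(q_0)$ and $|H_0|$ is odd.

So $3$ divides $|H_0|$, and Lemma 2(c) gives $H\cong C_3$ or $S_3$. If $H\cong S_3$, then $|H_0|=3$ and $\bar G$ is $S_5$ or $\mathrm{PGL}_2(7)$. An involution $t\in H$ then has $|C_S(t)|=6$ and $C_{H_0}(t)=1$, contrary to Lemma 1(a). So $|H|=3$. Lemma 3 now gives a regular normal subgroup, and case 1 holds.

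**Types (III) and (IV) with $|H_0|$ even.** Here $H_0$ contains at least two involutions. Let $t$ be one of them.

Suppose first that $|N|$ is even. We claim that $N$ has cyclic Sylow 2-subgroups. If $4$ divides $|H|$, then $|N|\equiv2\pmod4$ by Lemma 2(b). Otherwise, a Sylow 2-subgroup $P$ of $G$ containing $t$ has $|C_P(t)|\le4$, so it is dihedral or semidihedral. Since $P/(P\cap N)$ is not cyclic, $P\cap N$ lies in the cyclic Frattini subgroup of $P$. This proves the claim.

So $N$ has a normal 2-complement $O$. By Lemma 2(b), every involution of $H$ inverts $O$. The product of two distinct involutions centralises $O$, so $|O|\le3$. An element with three fixed points centralises no involution of $N$, so the cyclic group $O_2(N)$ is trivial. Hence $N\cong S_3$ and $G=N\times C_G(N)$.

It follows that $|C_G(t)|=2|C_{\bar G}(t)|$. Since $t$ fixes only two points, $|C_G(t)|\le2|C_H(t)|$. So $C_{\bar G}(t)\le\bar H$, and $H$ contains a four-group. Its three involutions cannot all invert $O\neq1$, a contradiction.

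So $|N|$ is odd. If $t$ stabilises a second block, then it inverts $N$. Then $N$ is abelian, and $t$ acts as a non-trivial central element of the image of $S$ in $\mathrm{Aut}(N)$. This is impossible.

Therefore $H_0=UT$ is a Borel subgroup in characteristic 2. By the Brauer–Wielandt formula for a four-group in $U$, the order of $N$ divides 27. The group $S$ does not embed in $\mathrm{GL}_3(3)$, so it acts trivially on the Frattini quotient of $N$. Hence $U$ centralises $N$. So $|N|=3$, and $H_0$ centralises $N$.

Since $T$ stabilises a second block, Lemma 2(a) and (b) give $|T|=3$. So $q=4$, the degree is 15, and the preimage of $S$ is $C_3\times A_5$. If $H_0$ lay in $A_5$, then $T$ would fix six points. So $A_5$ is transitive, and acts as $\mathrm{SL}_2(4)$ on the non-zero vectors. Its centraliser in $\mathrm{Sym}(\Omega)$ is $N$, and its normaliser is $\Gamma\mathrm L_2(4)$. Thus $G=\mathrm{GL}_2(4)$ or $\Gamma\mathrm L_2(4)$.

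**Type (III) with $|H_0|$ odd.** Here $S=\mathrm{PSL}_2(q)$, where $q\equiv3\pmod4$ is a power of $p$ and $q\ge7$. The group $H_0=UT$ is a Frobenius group, and $T$ stabilises a second block. We use a standard fact: if a Frobenius group $UY$ with kernel $U$ acts on a vector space $V$ in characteristic prime to $|U|$, then $[V,U]$ is a free $Y$-module.

Suppose that some $y\in T$ has prime order not dividing $|N|$. Then $C_N(y)=1$. So $N$ is nilpotent, and $S$ acts faithfully on each chief factor $V$ of $G$ in $N$. Since $C_V(y)=0$, the fact just quoted forces $V$ to be a $p$-group. Lemma 2(b) gives $p=3$. Then $|V|\le|C_V(u)|^3\le27$ for $1\neq u\in U$, and this is too small for $S$.

So every prime divisor of $|T|$ divides $|N|$. By Lemma 2(b), $|T|=3$, so $q=7$. If $\bar G=\mathrm{PGL}_2(7)$, then a subgroup $C_6$ of $H$ stabilises a second block, contrary to Lemma 2(c). So $\bar G=S$ and $H=7{:}3$.

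By Lemma 3, $G$ has a normal subgroup $G_1$ of index 3 not containing $T$. It is transitive, with point stabiliser $U$. Put $N_1=N\cap G_1$. Since $S$ is perfect, $G=NG_1$ and $G_1/N_1\cong\mathrm{PSL}_2(7)$. So $U$ stabilises three $N_1$-orbits, and $C_{N_1}(U)=1$ by Lemma 2.

Suppose $N_1\ne1$. Then $N_1$ is nilpotent, so it has a non-trivial elementary abelian $H$-invariant subgroup $V$. We have $|V|=|C_V(T)|^3$ and $C_V(T)\le C_N(T)\cong C_3$, so $|V|=27$. But $U$ acts fixed-point-freely on $V$ and $7\nmid26$, a contradiction.

Hence $N_1=1$, and $G=C_3\times\mathrm{PSL}_2(7)$ of degree 24. This completes the proof of Theorem C. ∎
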